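\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}

\title{Brownian motion needs no drift to feel the shape of a drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
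Gross (2020) showed that an open subset of the $d$-dimensional torus with null boundary can be reconstructed from the trace of a L\'evy process whose Fourier coefficients are distinct. We remove the condition on the coefficients for every L\'evy process with a nondegenerate Gaussian part. In particular, Brownian motion without drift recovers every open set, every closed set, and every measurable set compactly contained in the fundamental cube, up to an isometry of $\R^d$. We also determine exactly which of these processes reconstruct up to translations, and we extend the Fourier criterion to all measurable sceneries.

\medskip\noindent
\textbf{Keywords}: Scenery reconstruction problem; Brownian motion; L\'evy process; intertwining operator.
\end{abstract}

\section{Introduction}

\subsection{Background}

A random process $X_t$ moves through a space coloured by an unknown function $f$, the \emph{scenery}. An observer sees only the \emph{trace} $(f(X_t))_{t\ge0}$, and wishes to recover $f$. Much of the literature concerns random walks on $\Z$; see \cite{BK} for an early result. On finite cycles, Howard \cite{Howard} treated nearest-neighbour walks, and Matzinger and Lember \cite{ML} showed that reconstruction is possible whenever the Fourier coefficients of the step distribution are distinct. Finucane, Tamuz and Yaari \cite{FTY} showed that this condition is necessary for rational walks on cycles of prime length greater than $5$, but not in general.

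Gross carried the Fourier criterion over to the torus $\T^d=(\R/2\pi\Z)^d$. Let $\cF_d$ be the family of indicators of open sets whose boundary has measure zero.

\begin{thm}[\cite{Gross}]\label{thm:gross}
Let $X$ be a L\'evy process on $\T^d$ whose increments have laws $\beta_t\delta_0+(1-\beta_t)\gamma_t$, with $\gamma_t\in L^2(\T^d)$. If for some $t_0$ the numbers $\hat\gamma_{t_0}(k)$, $k\in\Z^d$, are distinct and nonzero, then every $f\in\cF_d$ can be reconstructed from its trace, up to a translation.
\end{thm}

He also proved a version up to reflections for symmetric processes on the circle. We are not aware of any later improvement. For Brownian motion, Theorem \ref{thm:gross} needs a drift with rationally independent coordinates. Without drift, all lattice points on a sphere have the same coefficient. In dimension $d\ge2$ their number is unbounded, and the Vandermonde inversion behind the theorem is not available.

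\subsection{Results}

We show that no condition on the Fourier coefficients is needed once the process has a Brownian component. Throughout, $X$ is a L\'evy process on $\T^d$ started from the uniform distribution (see Remark \ref{rem:start} for other starting points). Its exponent $\psi$ is defined by $\E e^{ik\cdot(X_t-X_0)}=e^{-t\psi(k)}$. By the L\'evy--Khintchine formula,
\begin{equation}\label{eq:LK}
\operatorname{Re}\psi(k)=\tfrac12\,k\cdot\Sigma k+\int_{[-\pi,\pi)^d}(1-\cos(k\cdot y))\,\nu(dy),\qquad \int|y|^2\,\nu(dy)<\infty .
\end{equation}
We call $X$ \emph{diffusive} if $\Sigma$ is positive definite. The drift and the jumps are arbitrary. Isometries of $\R^d$ then refer to the norm $(x\cdot\Sigma^{-1}x)^{1/2}$, which for standard Brownian motion is the usual one.

A scenery is a Borel function $f:\T^d\to\R$, which we also view as a periodic function on $\R^d$. Equalities between sceneries are meant almost everywhere.

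\begin{defn}
Two sceneries are \emph{indistinguishable} if their traces have the same finite-dimensional distributions. A family of sceneries is \emph{reconstructible up to isometries} (respectively, \emph{translations}) if there is a map which, for every $f$ in the family, almost surely sends the trace of $f$ to $f\circ\Phi$ for some random isometry (respectively, translation) $\Phi$ of $\R^d$.
\end{defn}

Let $f^*(x)$ and $f_*(x)$ be the limits, as $r\to0$, of the essential supremum and the essential infimum of $f$ on the ball $B(x,r)$.

\begin{defn}
A scenery $f$ is \emph{tame} if every line of translations $\R v$ which preserves both $f^*$ and $f_*$ also preserves $f$.
\end{defn}

\begin{rem}
If $f$ is semicontinuous, or continuous almost everywhere, then it equals $f^*$ or $f_*$ almost everywhere, and so it is tame. This covers $\cF_d$, and also all open or closed sets with fat boundary. Every measurable $f$ vanishing outside a compact subset of $(-\pi,\pi)^d$ is tame as well. Indeed, every line meets the set where $f^*=f_*=0$, so a line of translations can preserve both only if $f=0$.
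\end{rem}

Our main theorem is the following.

\begin{thm}[Reconstruction up to isometry]\label{thm:main}
Let $X$ be diffusive and let $f$ be tame. If a scenery $f'$ is indistinguishable from $f$, then $f'=f\circ\Phi$ for an isometry $\Phi$ of $\R^d$. This remains true if $f'$ is observed along another diffusive process with the same $\Sigma$. Consequently, tame sceneries are reconstructible up to isometries, even when the drift and the jumps of $X$ are unknown.
\end{thm}

Isometries of the torus itself would not suffice: standard Brownian motion cannot tell $g(3x_1+4x_2)$ from $g(5x_1)$. Proposition \ref{prop:exact} below characterizes the indistinguishable pairs exactly. It leads to the following replacement for the Fourier criterion.

\begin{thm}[Reconstruction up to translation]\label{thm:criterion}
For a diffusive process $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cF_d$ is reconstructible up to translations.
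\item[(ii)] The tame sceneries are reconstructible up to translations.
\item[(iii)] The circle-valued processes $k\cdot(X_t-X_0)$, $k\in\Z^d$, have pairwise different laws. That is, for all $k\ne l$ there is an integer $n$ with $\psi(nk)\ne\psi(nl)$.
\end{enumerate}
\end{thm}

Condition (iii) is strictly weaker than distinctness of the Fourier coefficients, and both theorems fail without a Gaussian part; see Section \ref{sec:jumps}. For Brownian motion the answer is explicit.

\begin{cor}[No drift is needed]\label{cor:BM}
Let $X$ be standard Brownian motion with drift $v\in\R^d$, and let $f$ be tame. A scenery $f'$ is indistinguishable from $f$ if and only if $f'(x)=f(Qx+\theta)$ for some $\theta$ and some orthogonal $Q$ such that $f$ is invariant under $\R(Qv-v)$. For $v=0$, this says that $f$ and $f'$ are congruent. Tame sceneries are reconstructible up to translations if and only if $v_1,\dots,v_d$ are rationally independent.
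\end{cor}

When $\psi$ has few coincidences, we need neither a Gaussian part nor any assumption on the scenery.

\begin{thm}[Measurable reconstruction]\label{thm:measurable}
Suppose that $\psi$ is real, or that $e^{-t\psi(k)}$ converges as $|k|\to\infty$ for every $t>0$.
\begin{enumerate}
\item[(a)] If $\psi(k)=\psi(l)$ for only finitely many pairs with $l\ne k$, then the family of all sceneries is reconstructible up to translations.
\item[(b)] If $\psi(k)=\psi(l)$ for only finitely many pairs with $l\neq\pm k$, then it is reconstructible up to the maps $x\mapsto\pm x+\theta$.
\end{enumerate}
\end{thm}

In the setting of Theorem \ref{thm:gross} we have $e^{-t\psi(k)}\to\beta_t$, by the Riemann--Lebesgue lemma. So (a) contains Theorem \ref{thm:gross}, without the square integrability, the non-vanishing, or the regularity of the scenery. Part (b) extends the symmetric theorem of \cite{Gross} in the same way, and to all dimensions. It also allows atoms, for instance Poisson jumps by $\pm\alpha$ on the circle with $\alpha/\pi$ irrational. These results answer the question of \cite{Gross} on fat boundaries, and parts of his questions on general functions, symmetries and atoms.

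Like \cite{ML,Gross}, we start from the temporal correlations of the trace, but we do not invert them. Instead, we use them to build an operator which intertwines both the two semigroups and the two sceneries. We show that it also intertwines a rich supply of functions, starting with the distances to the level sets. The following lemma then forces it to come from isometries.

\begin{lem}[Rigidity]\label{lem:rigidity}
Let $E$ be a Euclidean space, $\Lambda\subset E$ a lattice of full rank, and $\cG$ a linear space of real $C^{1,1}$ functions on $E/\Lambda$. Suppose that for all $g,h\in\cG$, the function $x\mapsto h(x+\nabla g(x))$ lies in the uniform closure of $\cG$. Put $H_x=\{\nabla g(x):g\in\cG\}$. Then there is a subspace $H\subseteq E$ such that $H_x\subseteq H$ for all $x$, with equality on a nonempty open set.
\end{lem}

Several ideas come from elsewhere. The obstruction in Theorem \ref{thm:criterion}(iii) is the one used on finite tori in \cite{FTY}. Recovering distance functions from Hilbert-space data is the central idea of Belishev's boundary control method \cite{Belishev}. Intertwiners of heat semigroups which are order isomorphisms are known to come from isometries \cite{AtE}, but ours has no a priori positivity. Lemma \ref{lem:rigidity} is related to the theory of equidistant decompositions \cite{KL}.

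Theorems \ref{thm:main} and \ref{thm:criterion} are proved in Section \ref{sec:general}, and Theorem \ref{thm:measurable} in Section \ref{sec:measurable}. Section \ref{sec:examples} treats Brownian motion and two examples with jumps. Lemma \ref{lem:rigidity} is proved in Section \ref{sec:rigidity}, and Section \ref{sec:open} describes what remains open.

\section{General reconstruction}\label{sec:general}

\subsection{Notation and the intertwining operator}

We work on a general flat torus $M=E/\Lambda$ with its uniform probability measure. Its frequency lattice is $\Gamma=\{k\in E:k\cdot\Lambda\subseteq2\pi\Z\}$, and $e_k(x)=e^{ik\cdot x}$. We write $a(D)$ for the Fourier multiplier $e_k\mapsto a(k)e_k$, and $[g]$ for the operator of multiplication by $g$. The semigroup of $X$ is $P_t=e^{-t\psi(D)}$. Primed symbols refer to a second torus, process and scenery. For an operator $S:L^2(M)\to L^2(M')$, we put $S(l,k)=\langle Se_k,e_l\rangle$.

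Replacing $f$ by $\arctan f$, we assume that all sceneries are bounded. For $t_1,\dots,t_n\ge0$, the Markov property gives
\begin{equation}\label{eq:corr}
\E\big[f(X_0)f(X_{t_1})\cdots f(X_{t_1+\dots+t_n})\big]=\big\langle[f]P_{t_1}[f]\cdots P_{t_n}[f]\,1,\,1\big\rangle .
\end{equation}
These correlations are continuous in the $t_i$, and they determine the finite-dimensional distributions of the trace.

Suppose that $\psi(k)\neq0$ for all $k\ne0$, as is the case for diffusive processes. Then only constants are fixed by all the $P_t$, so the stationary process $X$ is ergodic. By Birkhoff's theorem, almost surely, for all $n$ and all rational $t_i$, the correlation \eqref{eq:corr} is the limit of the corresponding time averages of the trace. The observer may then output any scenery with these correlations (for any admissible process, if the process is unknown). Thus, \emph{to prove that a family is reconstructible, it suffices to show that its indistinguishable members are related in the required way.}

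\begin{rem}\label{rem:start}
The convergence of the time averages is a shift-invariant event. By the Markov property, it therefore has probability $1$ from every starting point, provided that the mass of the singular part of the law of $X_t-X_0$ tends to $0$ as $t\to\infty$. This holds for diffusive processes and in the setting of Theorem \ref{thm:gross}.
\end{rem}

\begin{prop}\label{prop:T}
Suppose that $\psi$ and $\psi'$ are both real, or that $e^{-t\psi(k)}$ and $e^{-t\psi'(k)}$ both converge at infinity for every $t>0$. If $f$ and $f'$ are indistinguishable, then there is a partial isometry $T:L^2(M)\to L^2(M')$ such that
\[
T1=1,\qquad T^*1=1,\qquad T[f]=[f']T,\qquad TP_t=P'_tT\quad(t\ge0).
\]
In particular, $T(l,k)=0$ unless $\psi(k)=\psi'(l)$.
\end{prop}

\begin{proof}
Let $W$ be a word in the letters $[f]$ and $P_t$, and let $W'$ be the corresponding primed word. Since $P_t1=P_t^*1=1$, equation \eqref{eq:corr} gives $\langle W1,1\rangle=\langle W'1,1\rangle$.

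The same holds if the letters $P_t^*$ are allowed. For real exponents this is trivial, since $P_t^*=P_t$. In the other case, the union of the spectra of the normal operators $P_t$ and $P'_t$ is a countable compact set. By Mergelyan's theorem \cite[Theorem 20.5]{Rudin}, a continuous function on a compact planar set with empty interior and connected complement is a uniform limit of polynomials. Applying this to $\bar z$, we get polynomials $q_n$ with $q_n(P_t)\to P_t^*$ and $q_n(P'_t)\to(P'_t)^*$ in norm, and the claim follows.

Since $\langle W_11,W_21\rangle=\langle W_2^*W_11,1\rangle$, the map $W1\mapsto W'1$ preserves inner products. It extends to a unitary map between the closed spans $\cH$ and $\cH'$ of these vectors. The space $\cH$ is invariant under $[f]$, $P_t$ and their adjoints, and likewise for $\cH'$. Extending the map by $0$ on $\cH^\perp$ gives $T$. Finally, $(e^{-t\psi(k)}-e^{-t\psi'(l)})\,T(l,k)=0$ for all $t$.
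\end{proof}

By the spectral theorem, if $g,g'$ are real and $S[g]=[g']S$, then $S[\kappa(g)]=[\kappa(g')]S$ for every bounded Borel function $\kappa$. We use this without further comment.

\subsection{The support of the intertwining operator}\label{sec:support}

For the rest of Section \ref{sec:general} both processes are diffusive. After a linear change of variables, their Gaussian covariances are the identity. Put $\phi=\operatorname{Re}\psi$, an even function. The gradient of the integral in \eqref{eq:LK} is at most $\int|y|\min(1,|k||y|)\,\nu(dy)$, which is $o(|k|)$ by dominated convergence. Hence, for fixed $m$ and $|k|\to\infty$,
\begin{equation}\label{eq:phi}
\tfrac12|k|^2\le\phi(k)=\tfrac12|k|^2+o(|k|^2),\qquad \phi(k+m)-\phi(k)=k\cdot m+o(|k|),
\end{equation}
and the same holds for $\phi'=\operatorname{Re}\psi'$.

Let $T$ be given by Proposition \ref{prop:T}. Then $T(l,k)=0$ unless $\phi(k)=\phi'(l)$. So $T$ maps trigonometric polynomials to trigonometric polynomials, and it intertwines every function of $\phi(D)$ with the same function of $\phi'(D)$. Write $\langle k\rangle^2=1+|k|^2$. Since $\langle l\rangle^2\le1+2\phi'(l)$ and $1+2\phi(k)\le C^2\langle k\rangle^2$, we get
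\begin{equation}\label{eq:sobolev}
\|\langle D\rangle^sTu\|_2\le C^s\|\langle D\rangle^su\|_2\qquad(s\ge0).
\end{equation}

For a bounded operator $S:L^2(M)\to L^2(M')$, let $Z(S)\subseteq M\times M'$ be the support of its distributional kernel. For open sets $U$ and $V$, we have $[\one_V]S[\one_U]=0$ exactly when $U\times V$ misses $Z(S)$.

\begin{lem}\label{lem:support}
Let $g,g'$ be real and continuous. Then $S[g]=[g']S$ if and only if $g(x)=g'(y)$ for all $(x,y)\in Z(S)$.
\end{lem}

\begin{proof}
Each of the two conditions implies that for all $a\in\R$,
\[
[\one_{g'>a}]S[\one_{g<a}]=0=[\one_{g'<a}]S[\one_{g>a}].
\]
Conversely, these identities say that no point of $Z(S)$ has $g(x)\neq g'(y)$. They also give $S[\one_{g>a}]=[\one_{g'>a}]S$ for all but countably many $a$, and integrating over $a$ gives $S[g]=[g']S$.
\end{proof}

Put $Z=Z(T)$, which we also view as a periodic subset of $E\times E'$. It is closed and nonempty. We need one result from analytic microlocal analysis. It combines Lemma 8.4.17 of \cite{Hormander}, which confines the analytic wave front set to the cone below, with Theorem 8.5.6 there, which places the normals of the support in that wave front set.

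\begin{thm}[\cite{Hormander}]\label{thm:hormander}
Let $K$ be a tempered distribution on $\R^n$. Let $\rho$ be real analytic near a point $z\in\supp K$, with $\nabla\rho(z)\ne0$. If the restriction of $\rho$ to $\supp K$ has a local minimum at $z$, then $\nabla\rho(z)$ is a limit of vectors $t_j\zeta_j$ with $\zeta_j\in\supp\hat K$ and $t_j\to0^+$.
\end{thm}

\begin{lem}[Lifting]\label{lem:lifting}
If $(x_0,y_0)\in Z$ and $y_1\in E'$, then there is $x_1\in E$ with $(x_1,y_1)\in Z$ and $|x_1-x_0|\le|y_1-y_0|$. The same holds with the two factors exchanged. In particular, $Z$ projects onto both factors.
\end{lem}

\begin{proof}
The Fourier transform of the kernel of $T$ is supported on points $(-k,l)$ with $\phi(k)=\phi'(l)$. By \eqref{eq:phi}, every limit $(\xi,\xi')$ as in Theorem \ref{thm:hormander} satisfies $|\xi|=|\xi'|$. For $\delta>0$, the function
\[
\rho(x,y)=\sqrt{\delta^2+|x-x_0|^2}+|y-y_1|
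\]
attains its minimum over $Z$ at some point $(x,y)$. If $y\ne y_1$, then $\rho$ is analytic there and $|\nabla_x\rho|<1=|\nabla_y\rho|$, contradicting Theorem \ref{thm:hormander}. So $y=y_1$, and $|x-x_0|\le\rho(x_0,y_0)=\delta+|y_0-y_1|$. Let $\delta\to0$ along a subsequence for which $x$ converges. For the exchanged statement, use $T^*$.
\end{proof}

Let $\cC$ be the space of pairs $(g,g')$ of real continuous functions with $T[g]=[g']T$. By Lemma \ref{lem:support}, these are the pairs which agree on $Z$. The next three lemmas produce members of $\cC$.

For a set $\Omega\subseteq M$ of positive measure, let $d_\Omega(x)$ be the distance from $x$ to the set of Lebesgue density points of $\Omega$.

\begin{lem}\label{lem:distance}
If $T[\one_\Omega]=[\one_{\Omega'}]T$ and $\Omega$ has positive measure, then $(d_\Omega,d_{\Omega'})\in\cC$.
\end{lem}

\begin{proof}
The two sets have the same measure, since $T1=T^*1=1$. We first prove the following claim, a form of Boman's local vanishing theorem \cite{Boman}: \emph{if $y_1$ is a density point of $\Omega'$ and $d_\Omega(x_1)>0$, then $(x_1,y_1)\notin Z$.}

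Choose $\delta>0$ with $2\delta<d_\Omega(x_1)$, and let $u\in L^2(M)$ be supported in $B(x_1,\delta)$. Fix a smooth even probability density $\eta$ supported in the unit ball of $E$, and put $u_N=\hat\eta(\delta D/N)^Nu$. The function $u_N$ is smooth and is supported within distance $\delta$ of $\supp u$, so it vanishes almost everywhere on $\Omega$. Since $\hat\eta(\xi)=1+O(|\xi|^2)$, we have $u_N\to u$ in $L^2$. Since $|\xi||\hat\eta(\xi)|$ is bounded, we have $\langle k\rangle|\hat\eta(\delta k/N)|\le C_1N$. By \eqref{eq:sobolev}, the function $w_N=Tu_N$ is smooth and
\[
\|\langle D\rangle^Nw_N\|_2\le(C_2N)^N\|u\|_2,
\]
where $C_2$ depends on neither $N$ nor $u$.

Now $w_N$ vanishes almost everywhere on $\Omega'$, so it vanishes to infinite order at $y_1$. Indeed, a lowest nonzero Taylor term would make $w_N$ nonzero on a cone near $y_1$, which is impossible at a density point. Put $d'=\dim E'$ and $n=N-d'$. By Cauchy--Schwarz, the derivatives of $w_N$ of order $n$ in any unit direction are bounded by $C_3(C_2N)^N\|u\|_2$. Taylor's formula and $N^N/n!\le N^{d'}e^N$ give
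\[
|w_N(y)|\le C_3\|u\|_2\,N^{d'}(eC_2)^N|y-y_1|^{N-d'}.
\]
Letting $N\to\infty$, we find that $Tu=0$ on $B(y_1,1/(eC_2))$. This proves the claim.

Let $(x_0,y_0)\in Z$, and let $y_1$ be any density point of $\Omega'$. Take $x_1$ from Lemma \ref{lem:lifting}. By the claim $d_\Omega(x_1)=0$, so $d_\Omega(x_0)\le|y_1-y_0|$. Taking the infimum over $y_1$ gives $d_\Omega(x_0)\le d_{\Omega'}(y_0)$. The opposite inequality follows in the same way from $T^*$.
\end{proof}

\begin{lem}\label{lem:smooth}
The space $\cC^{1,1}$ of pairs in $\cC$ whose two components are $C^{1,1}$ is uniformly dense in $\cC$.
\end{lem}

\begin{proof}
Put $I_\lambda g(x)=\inf_{z\in E}\{g(z)+|x-z|^2/2\lambda\}$. Let $(g,g')\in\cC$ and $(x_0,y_0)\in Z$. For each $y_1$, Lemma \ref{lem:lifting} gives $x_1$ with $g(x_1)=g'(y_1)$ and $|x_1-x_0|\le|y_1-y_0|$. Hence $I_\lambda g(x_0)\le I_\lambda g'(y_0)$, and by symmetry equality holds. So $I_\lambda$ preserves $\cC$. By the theorem of Lasry and Lions \cite{LL}, if $g$ is bounded and uniformly continuous, then $-I_{\lambda/2}(-I_\lambda g)$ is $C^{1,1}$ and converges uniformly to $g$ as $\lambda\to0$.
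\end{proof}

The last lemma is an elementary case of Egorov's theorem.

\begin{lem}\label{lem:egorov}
If $(g,g')\in\cC^{1,1}$ and $(h,h')\in\cC$, then $\big(h(\cdot+\nabla g),\,h'(\cdot+\nabla g')\big)\in\cC$.
\end{lem}

\begin{proof}
For $\lambda>0$, consider the unitary operator $V_\lambda=e^{-i\phi(D)/\lambda}[e^{i\lambda g}]$. The operator $T$ intertwines $V_\lambda^{-1}[h]V_\lambda$ with its primed counterpart. So it suffices to show that $V_\lambda^{-1}[h]V_\lambda\to[h(\cdot+\nabla g)]$ strongly as $\lambda\to\infty$, for every continuous $h$. By uniform approximation we may take $h=e_m$, and we may test on a smooth function $u$. We have
\[
V_\lambda^{-1}[e_m]V_\lambda u=e_m\,e^{-i\lambda g}\,e^{i(\phi(D+m)-\phi(D))/\lambda}\big(e^{i\lambda g}u\big).
\]
By \eqref{eq:phi}, $|\phi(k+m)-\phi(k)-k\cdot m|\le\epsilon|k|+C_\epsilon$ for every $\epsilon>0$. Also, $\|\nabla(e^{i\lambda g}u)\|_2=O(\lambda)$. So, with an error tending to $0$ in $L^2$, we may replace the Fourier multiplier by $e^{im\cdot D/\lambda}$, which is translation by $m/\lambda$. The resulting function is
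\[
e_m(x)\,e^{i\lambda(g(x+m/\lambda)-g(x))}\,u(x+m/\lambda),
\]
and it converges uniformly to $e_m(x+\nabla g(x))\,u(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first treat sceneries which have no periods on their tori.

\begin{prop}\label{prop:exact}
Let $X$ and $X'$ be L\'evy processes with identity Gaussian covariance on flat tori $M$ and $M'$ of positive dimensions. Suppose that the groups of periods of $f$ and $f'$ are exactly $\Lambda$ and $\Lambda'$, and that $f$ is tame. Then $f$ and $f'$ are indistinguishable if and only if there are isometries $\Phi_j:M'\to M$ with $f'=f\circ\Phi_j$, and nonzero numbers $b_j$ with $b_1+\dots+b_n=1$, such that the operator
\begin{equation}\label{eq:Tform}
Tu=\sum_{j=1}^nb_j\,u\circ\Phi_j
\end{equation}
satisfies $TP_t=P'_tT$ for all $t$. In this case the maps $\Phi_j(y)=A_j^{-1}y+\theta_j$ can be chosen with distinct linear parts, and
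\begin{equation}\label{eq:psi}
\psi'(A_jk)=\psi(k)\quad\text{for all $j$ and all $k\in\Gamma$ outside finitely many proper subspaces of $E$.}
\end{equation}
\end{prop}

\begin{proof}
An operator as in \eqref{eq:Tform} satisfies $T[f]=[f']T$ and $T1=T^*1=1$. If it also intertwines the semigroups, then the correlations \eqref{eq:corr} agree. For the converse, take $T$ from Proposition \ref{prop:T}.

\medskip\noindent\emph{Step 1: the gradients span $E$.}
Let $\cG$ and $\cG'$ be the spaces of first and second components of pairs in $\cC^{1,1}$. By Lemmas \ref{lem:smooth} and \ref{lem:egorov}, Lemma \ref{lem:rigidity} applies to both. It gives subspaces $H\subseteq E$ and $H'\subseteq E'$. By density, every $(h,h')\in\cC$ has $h$ invariant under $H^\perp$ and $h'$ invariant under $H'^\perp$.

By Lemma \ref{lem:distance}, this applies to $h=d_{\{f>s\}}$ and $h=d_{\{f<s\}}$, whenever these sets have positive measure. With the convention that $d_\Omega=\infty$ for null sets,
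\[
f^*(x)=\sup\{s:d_{\{f>s\}}(x)=0\},\qquad f_*(x)=\inf\{s:d_{\{f<s\}}(x)=0\}.
\]
So $H^\perp$ preserves $f^*$ and $f_*$, and by tameness it preserves $f$. The periods of $f$ are discrete, so $H=E$.

\medskip\noindent\emph{Step 2: $Z$ has finitely many branches over an open set.}
For $(x,y)\in Z$ and $(g,g'),(h,h')\in\cC^{1,1}$, Lemma \ref{lem:egorov} gives
\begin{equation}\label{eq:flow}
h(x+\nabla g(x))=h'(y+\nabla g'(y)).
\end{equation}
Use this with $(tg,tg')$ and $(g,g')$, and differentiate at $t=0$, to get $|\nabla g(x)|=|\nabla g'(y)|$. Thus $\nabla g'(y)\mapsto\nabla g(x)$ is a well-defined linear isometry of $H'_y$ onto $H_x$. Since $Z$ projects onto both factors, $\dim H'=\dim H=\dim E$.

Let $\mathcal I$ be the set of maps $\Phi:E'\to E$ which are the orthogonal projection onto $H'$ followed by an affine isometry $H'\to E$, and which satisfy $h'=h\circ\Phi$ for all $(h,h')\in\cC^{1,1}$. Let $O'$ be a nonempty open set on which $H'_y=H'$. If $(x,y)\in Z$ and $y\in O'$, then $H_x=E$, and \eqref{eq:flow} shows that $x=\Phi(y)$ for some $\Phi\in\mathcal I$.

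Any two elements of $\mathcal I$ differ by an element of the group $G$ of isometries of $E$ which preserve all functions in $\cG$. The translations in $G$ form a closed group containing $\Lambda$. This group contains no line, because $H=E$, so it is a lattice in which $\Lambda$ has finite index. The linear parts of $G$ preserve this lattice, so there are finitely many of them. Hence $\mathcal I$ induces finitely many distinct maps $\Phi_1,\dots,\Phi_n:E'\to M$.

\medskip\noindent\emph{Step 3: the branches carry $f$ to $f'$.}
Two distinct maps $\Phi_j$ agree only on a null set. We can therefore find a small closed ball $B_0\subset O'$, embedded in $M'$, whose images $\Phi_j(B_0)$ are disjoint. Let $\chi$ be a smooth function supported in $B_0$ and equal to $1$ on a smaller open ball $B$. Let $\chi_1,\dots,\chi_n$ be a smooth partition of unity on $M$ with $\chi_j=1$ near $\Phi_j(B_0)$.

By Step 2, the kernel of $[\chi]T[\chi_j]$ is supported in $\{(\Phi_j(y),y):y\in B_0\}$. Apply Lemma \ref{lem:support} to this operator, a real continuous function $u$, and a continuous function equal to $u\circ\Phi_j$ on $B_0$. Evaluating at the constant $1$ gives $T(\chi_ju)=c_j\,u\circ\Phi_j$ on $B$, where $c_j=T\chi_j$. So for all continuous $u$,
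\begin{equation}\label{eq:local}
Tu=\sum_jc_j\,u\circ\Phi_j\quad\text{on }B.
\end{equation}

Choose trigonometric polynomials $u_1,\dots,u_n$ such that $q=\det(u_i\circ\Phi_j)$ is nonzero at the centre of $B$. The functions $q$ and $Tu_i$ are real analytic on $E'$. By Cramer's rule, $qc_j$ agrees on $B$ with a real analytic function $q_j$ on $E'$. By analytic continuation,
\[
q\,Tu=\sum_jq_j\,u\circ\Phi_j\quad\text{on all of }E'
\]
for trigonometric polynomials $u$. By density, this holds in $L^2_{\rm loc}(E')$ for all $u\in L^2(M)$. Comparing $u=fu_i$ with $u=u_i$, and using $T[f]=[f']T$, we obtain
\[
\sum_jq_j\,(f\circ\Phi_j-f')\,u_i\circ\Phi_j=0\qquad(i=1,\dots,n).
\]
Since $q\neq0$ almost everywhere, $q_j(f\circ\Phi_j-f')=0$ for each $j$.

Discard the indices with $q_j\equiv0$, for which $c_j=0$ on $B$. At least one index remains, since $T1=1$. For the remaining ones, $q_j\ne0$ almost everywhere, so $f'=f\circ\Phi_j$. The periods of $f'$ are discrete, so $H'=E'$, and $\Phi_j(y)=A_j^{-1}y+\theta_j$ for a linear isometry $A_j:E\to E'$. Comparing periods gives $A_j\Lambda=\Lambda'$. Hence $A_j\Gamma=\Gamma'$, and $\Phi_j$ is an isometry $M'\to M$. Two of these maps with the same linear part would differ by a period of $f$, and so would coincide. Thus the $A_j$ are distinct.

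\medskip\noindent\emph{Step 4: the coefficients are constant.}
Choose a unit vector $\vartheta\in E$ which is orthogonal to no nonzero element of $\Gamma$, and for which the vectors $A_j\vartheta$ are distinct. Choose $k_N\in\Gamma$ with $|k_N|\to\infty$ and $k_N/|k_N|\to\vartheta$. By \eqref{eq:phi}, for distinct $m,m'\in\Gamma'$ and every $j$,
\begin{equation}\label{eq:separate}
\phi'(A_jk_N+m)\ne\phi'(A_jk_N+m')\quad\text{for all large }N.
\end{equation}

Note that $e_k\circ\Phi_j=e_k(\theta_j)\,e_{A_jk}$. Fix $j$, and let $w$ be a weak subsequential limit in $L^2(M')$ of the bounded sequence $w_N=\overline{e_{k_N}\circ\Phi_j}\;Te_{k_N}$. By \eqref{eq:local} and the Riemann--Lebesgue lemma, $w=c_j$ on $B$. On the other hand, $\hat w_N(m)$ can be nonzero only if $\phi'(A_jk_N+m)=\phi(k_N)$. By \eqref{eq:separate}, $w$ has at most one nonzero Fourier coefficient. So $c_j=b_je_{m_j}$ on $B$, with $b_j\ne0$. It follows that for every $k$,
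\[
Te_k=\sum_jb_j\,e_k(\theta_j)\,e_{A_jk+m_j}.
\]
This holds on $B$, and hence everywhere, because both sides are trigonometric polynomials.

For $k=\pm k_N$ with $N$ large, the frequencies on the right are distinct, so $\phi'(A_jk+m_j)=\phi(k)$ for each $j$. Since $\phi$ and $\phi'$ are even, $\phi'(A_jk_N+m_j)=\phi'(A_jk_N-m_j)$. By \eqref{eq:separate}, $m_j=0$. This proves \eqref{eq:Tform}, and $\sum b_j=1$ follows from $T1=1$. Finally, if $k$ lies in none of the subspaces $\ker(A_i-A_j)$, $i\neq j$, then $T(A_jk,k)\ne0$ for every $j$. This gives \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Change variables so that $\Sigma$ is the identity. If one of the two sceneries is constant, then so is the other, and they are equal. Otherwise, let $\Gamma_f$ be the group generated by the frequencies $k$ with $\hat f(k)\ne0$, and let $E_f$ be its linear span. Put
\[
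\Lambda_f=\{x\in E_f:e_k(x)=1\text{ for all }k\in\Gamma_f\},\qquad M_f=E_f/\Lambda_f.
\]
The orthogonal projection onto $E_f$ induces a homomorphism of our torus onto $M_f$. It sends $X$ to a L\'evy process with exponent $\psi|_{\Gamma_f}$ and identity Gaussian covariance. The scenery $f$ is the pullback of a tame scenery on $M_f$ whose group of periods is exactly $\Lambda_f$.

Reduce $f'$ in the same way. Proposition \ref{prop:exact} gives an isometry $\Phi_1:E_{f'}\to E_f$ relating the reduced sceneries. Extend it to $\R^d$ by any linear isometry between the orthogonal complements. The extension $\Phi$ satisfies $f'=f\circ\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{proof}
Clearly (ii) implies (i). Assume (iii), and let $f$ and $f'$ be indistinguishable and nonconstant, with $f$ tame. The previous proof gives a linear isometry $A_1$ which maps $\Gamma_f$ onto $\Gamma_{f'}$ and satisfies \eqref{eq:psi} with $\psi'=\psi$. Suppose that $A_1$ is not the identity on $E_f$. A lattice is not covered by finitely many proper subspaces of its span, so there is $k\in\Gamma_f$ outside the exceptional subspaces with $A_1k\ne k$. Its nonzero multiples also avoid these subspaces. So $\psi(nA_1k)=\psi(nk)$ for all $n$, contradicting (iii). Hence $\Phi_1$ is a translation, and $f'$ is a translate of $f$. This proves (ii).

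Now suppose that (iii) fails for some $k\ne l$. Both are nonzero, since $\psi$ vanishes only at $0$. We can then couple two stationary copies $X,\tilde X$ of the process so that $k\cdot X_t=l\cdot\tilde X_t$ for all $t$. Let $g$ be the indicator of $(0,1)\cup(2,4)\subset\T$, a set preserved by no reflection and no nontrivial rotation. The sceneries $f(x)=g(k\cdot x)$ and $f'(x)=g(l\cdot x)$ lie in $\cF_d$, and under the coupling their traces are identical. Their frequencies generate $\Z k$ and $\Z l$. If $f'$ were a translate of $f$, then $l=-k$, and $g$ would be preserved by a reflection. So (i) fails.
\end{proof}

\section{Measurable reconstruction}\label{sec:measurable}

When $\psi$ has few coincidences, the operator $T$ is nearly diagonal. We can then pass to a limit at infinite frequency, as in the method of limit operators \cite{RRS}.

\begin{lem}\label{lem:multiplier}
Let $f,f'$ be bounded sceneries on $\T^d$. If a nonzero bounded Fourier multiplier $s(D)$ satisfies $s(D)[f]=[f']s(D)$, then $f'$ is a translate of $f$.
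\end{lem}

\begin{proof}
The relation and its adjoint read
\[
s(k+m)\hat f(m)=\hat f'(m)s(k),\qquad \hat f(m)\overline{s(k)}=\overline{s(k+m)}\hat f'(m).
\]
Fix $k_0$ with $s(k_0)\ne0$. The first identity shows that $\hat f'(m)=0$ whenever $\hat f(m)=0$. If $\hat f(m)\ne0$ and $s(k)\ne0$, the two identities together give $|s(k+m)|=|s(k)|$. The support of $\hat f$ is symmetric, so $\omega(k)=s(k_0+k)/s(k_0)$ has modulus $1$ on the group $\Gamma_f$ generated by that support.

For $k\in\Gamma_f$ and $m\in\supp\hat f$, the first identity now gives $\hat f'(m)=\omega(m)\hat f(m)$ and $\omega(k+m)=\omega(k)\omega(m)$. So $\omega$ is a character of $\Gamma_f$. It extends to a character $m\mapsto e^{im\cdot\theta}$ of $\Z^d$, and $f'=f(\cdot+\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measurable}]
In both cases the level sets of $\psi$ are finite. If $\psi(k)=0$, then $k\cdot X_t$ is constant in time, and so $\psi(nk)=0$ for all $n$. Hence $\psi$ vanishes only at $0$, and it suffices to consider two indistinguishable sceneries $f$ and $f'$. We may assume that they are not constant. Take $T$ from Proposition \ref{prop:T}, with initial space $\cH$.

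The space $\cH$ is infinite-dimensional. Otherwise, the projection onto $\cH$ would have finite rank and commute with every $P_t$, so $\cH$ would consist of trigonometric polynomials. It would also contain an eigenvector of $[f]$. A nonzero trigonometric polynomial is nonzero almost everywhere, so $f$ would be constant. Thus the partial isometry $T$ is not compact.

In case (a), only finitely many off-diagonal entries of $T$ are nonzero. So there is a sequence $|k_N|\to\infty$ along which $|T(k_N,k_N)|$ is bounded away from $0$. The operators $T_N=[e_{-k_N}]T[e_{k_N}]$ satisfy $T_N[f]=[f']T_N$, and their entries are $T_N(l,m)=T(k_N+l,k_N+m)$. For fixed $l\ne m$, this entry vanishes for large $N$. So a weak subsequential limit of $T_N$ is a nonzero Fourier multiplier, and Lemma \ref{lem:multiplier} applies.

In case (b), all but finitely many nonzero entries have the form $T(\pm k,k)$. If $T(k,k)\not\to0$, the same argument works, since for fixed $l,m$ we have $k_N+l\neq-(k_N+m)$ when $N$ is large. Otherwise $T(-k,k)\not\to0$. We then apply the argument to $RT$, where $Ru(x)=u(-x)$. This operator intertwines $[f]$ with multiplication by $f'(-x)$, so $f'(-x)$ is a translate of $f$.
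\end{proof}

\section{Examples: Brownian motion and jumps}\label{sec:examples}

\subsection{Proof of Corollary \ref{cor:BM}}

\begin{proof}
Here $\psi(k)=\frac12|k|^2-iv\cdot k$. Suppose that $f$ and $f'$ are indistinguishable and nonconstant. The proof of Theorem \ref{thm:main} gives $f'(x)=f(Qx+\theta)$, with $Q^{-1}=A_1$ on $E_f$. The imaginary part of \eqref{eq:psi} says that $(Qv-v)\cdot k=0$ for all $k\in\Gamma_f$ outside finitely many proper subspaces. These $k$ span $E_f$. So $Qv-v\perp E_f$, which means that $f$ is invariant under $\R(Qv-v)$.

Conversely, given such $Q$ and $\theta$, the map $x\mapsto Qx+\theta$ induces an isometry $M_{f'}\to M_f$. It carries the projection of $X$ to stationary Brownian motion on $M_f$ whose drift is the projection of $Qv$. This equals the projection of $v$, so the two traces have the same law.

Finally, if the coordinates of $v$ are rationally independent, then $\psi$ is injective. If instead $v\cdot m=0$ for some nonzero $m\in\Z^d$, then $\psi(nm)=\psi(-nm)$ for all $n$. The last assertion now follows from Theorem \ref{thm:criterion}.
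\end{proof}

\subsection{Two processes with jumps}\label{sec:jumps}

Let $\Delta\subset\Z^d\setminus\{0\}$ contain one vector from each pair $\pm m$. Choose distinct numbers $a_m>0$, $m\in\Delta$, with $\sum a_m<1$. Let $Y$ be the compound Poisson process of rate $1$ whose jumps have density
\[
\gamma(x)=1+\sum_{m\in\Delta}a_m\sin(2m\cdot x)
\]
with respect to the uniform measure. Its exponent is $\psi_Y(k)=1$ for $k\notin2\Z^d$, and $\psi_Y(\pm2m)=1\mp ia_m/2$ for $m\in\Delta$.

First add an independent standard Brownian motion to $Y$. The sum is diffusive, and the numbers $\psi(2k)$ have distinct imaginary parts. By Theorem \ref{thm:criterion}, it reconstructs tame sceneries up to translations. Yet $\psi(k)=\psi(l)$ whenever $|k|=|l|$ and $k,l\notin2\Z^d$. So distinctness of the Fourier coefficients is far from necessary.

Now take $Y$ alone, with $d=1$. It still satisfies condition (iii), and its increments have the form required in Theorem \ref{thm:gross}. Let $I=(0,\frac12)$ and $J=(1,\frac32)$. Let $\sigma$ be the map which exchanges $J$ and $J+\pi$ by translation, and fixes all other points. It preserves the uniform measure, and $\gamma(\sigma y-\sigma x)=\gamma(y-x)$ because $\gamma$ is $\pi$-periodic. So $\sigma(Y)$ has the same law as $Y$. The sets $I\cup J$ and $I\cup(J+\pi)$ therefore produce traces with the same law, although they are not congruent. Thus the Gaussian part cannot be dropped from Theorem \ref{thm:main} or from Theorem \ref{thm:criterion}.

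\section{Proof of Lemma \ref{lem:rigidity}}\label{sec:rigidity}

\begin{proof}
Write $\overline\cG$ for the uniform closure of $\cG$. Let $r=\max_x\dim H_x$; we may assume that $r>0$. Put $O=\{x:\dim H_x=r\}$. Near a point of $O$, the space $H_x$ is spanned by the gradients of $r$ fixed functions $g_1,\dots,g_r\in\cG$. So $O$ is open, and $H_x$ depends continuously on $x\in O$.

\medskip\noindent\emph{Step 1: if $u\in\overline\cG$ is differentiable at $x\in O$, then $\nabla u(x)\in H_x$.}
Near $x$, the common level set of $g_1,\dots,g_r$ through $x$ is a connected $C^1$ submanifold $L$. Its tangent space at each point $z$ is $H_z^\perp$. So every function in $\cG$ is constant on $L$, and hence so is $u$. Therefore $\nabla u(x)$ is orthogonal to $H_x^\perp$.

\medskip\noindent\emph{Step 2: if $x\in O$ and $z\in x+H_x$, then $H_z\subseteq H_x$.}
Fix $g,h\in\cG$. Suppose first that the Lipschitz map $\nabla g$ is differentiable at $x$, with derivative $S$, and put $v=\nabla g(x)$. Let $p$ be the orthogonal projection onto $H_x^\perp$. Step 1, applied to $u=h(\cdot+t\nabla g)$, gives
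\begin{equation}\label{eq:recurrence}
p\nabla h(x+tv)+t\,pS^*\nabla h(x+tv)=0\qquad\text{for all }t\in\R.
\end{equation}
Since $\nabla h$ is bounded, $pS^*\nabla h(x+tv)\to0$ as $t\to\infty$. But a linear flow on a torus is recurrent: each point $x+tv$ is a limit, in the torus, of points $x+t_nv$ with $t_n\to\infty$. By continuity, $pS^*\nabla h(x+tv)=0$ for every $t$. Now \eqref{eq:recurrence} with $t=1$ gives
\[
\nabla h(x+\nabla g(x))\in H_x.
\]
By Rademacher's theorem this holds for almost every $x\in O$, and by continuity it holds for every $x\in O$. As $g$ varies, $\nabla g(x)$ runs over all of $H_x$.

\medskip\noindent\emph{Step 3: $H_x$ is locally constant on $O$.}
Fix $x\in O$. The closure of the image of $H_x$ in $E/\Lambda$ is a subtorus $W/(W\cap\Lambda)$, where $W\supseteq H_x$ is spanned by vectors of $\Lambda$. Let $\Gamma_W\subset W$ be its frequency lattice. By Step 2 and continuity, $\nabla h(x+w)\in H_x$ for all $w\in W$ and $h\in\cG$. This vector lies in $W$, so it is also the gradient of the function $w\mapsto h(x+w)$ on the subtorus.

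Taking Fourier coefficients of this gradient shows that all frequencies of that function lie in $\Gamma_W\cap H_x$. Hence $\nabla h(x)$ lies in the span of $\Gamma_W\cap H_x$, and so this span is all of $H_x$. There are countably many choices for $W$, and countably many subspaces spanned by elements of $\Gamma_W$. The continuous map $x\mapsto H_x$ on $O$ thus has countable range, and is locally constant.

\medskip\noindent\emph{Step 4: conclusion.}
Fix $x\in O$ and put $H=H_x$. Consider the set
\[
L=\{z\in x+H^\perp:\ H_z=H,\text{ and }g(z)=g(x)\text{ for all }g\in\cG\}.
\]
It contains $x$, and by Step 3 it is open in $x+H^\perp$.

We claim that $L$ is also closed. For $g,h\in\cG$, the function $\nabla g\cdot\nabla h$ belongs to $\overline\cG$, as it is the uniform limit of $(h(\cdot+t\nabla g)-h)/t$. At a limit point $z$ of $L$, all functions in $\overline\cG$ take the same values as at $x$. So the Gram matrices of gradients at $z$ and at $x$ agree, and $z\in O$. By Step 3, $H_z=H$, which proves the claim.

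Therefore $L=x+H^\perp$. Applying Step 2 at every point of $L$, we get $H_z\subseteq H$ for all $z\in x+H^\perp+H=E$. Equality holds on $O$.
\end{proof}

\section{Other directions and open questions}\label{sec:open}

The natural final form of Theorem \ref{thm:main} would cover every measurable scenery, and we have not proved this. On the circle, for a fixed diffusive process, it follows from Theorem \ref{thm:measurable}(b), because $\phi$ is eventually strictly increasing by \eqref{eq:phi}. In higher dimensions, tameness is used only in Step 1 of Proposition \ref{prop:exact}. The obstacle is a set which, like its complement, meets every ball in positive measure. Its distance functions vanish identically.

\begin{question}
For $d\ge2$, does Theorem \ref{thm:main} hold without the tameness assumption?
\end{question}

The counterexample in Section \ref{sec:jumps} has a bounded exponent.

\begin{question}
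Does Theorem \ref{thm:criterion} hold for all L\'evy processes with $\operatorname{Re}\psi(k)\to\infty$?
\end{question}

For non-symmetric processes with atoms, the spectrum of $P_t$ may have interior points or separate the plane, and the proof of Proposition \ref{prop:T} breaks down. This leaves open the example from \cite{Gross} with two rationally independent jump sizes.

\begin{question}
Is injectivity of $\psi$ sufficient for reconstruction, for every L\'evy process on $\T^d$?
\end{question}

Finally, Lemma \ref{lem:rigidity} relies on the recurrence of straight lines in a flat torus.

\begin{question}
On which compact Riemannian manifolds does the Brownian trace determine the lift of an open set to the universal cover, up to isometry?
\end{question}

\end{document}
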